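# A short proof of Otabe's theorems on the extended Nori fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otabe proved that Nori's fundamental group of a curve of genus at least two acts faithfully on the unipotent radical of the Tannakian group of semifinite bundles. We deduce this from Riemann's inequality and one identity between block triangular matrices, with no structure theory and no covering spaces. We also give short proofs of his two companion theorems: the description of the radical, and the product decomposition in genus one.

## 1. Introduction

Let $k$ be a field of characteristic $0$. Let $X$ be a proper, reduced, geometrically connected $k$-scheme, and let $x\in X(k)$.

A vector bundle $\mathcal E$ on $X$ is *finite* if $f_1(\mathcal E)\simeq f_2(\mathcal E)$ for two distinct polynomials $f_1,f_2$ with coefficients in $\mathbb N$. It is *semifinite* if it is a successive extension of finite bundles, and *unipotent* if it is a successive extension of copies of $\mathcal O_X$. With the fibre functor $x^*$, these three classes form neutral Tannakian categories. Their groups are, respectively,
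$$\Gamma=\pi_1^N(X,x),\qquad G=\pi_1^{EN}(X,x),\qquad \pi_1^{\rm uni}(X,x).$$
The first and third are quotients of $G$. Put
$$U=\pi_1^E(X,x)=\ker(G\to\Gamma).$$
The group $G$ acts on the coordinate ring $k[U]$ by $(af)(u)=f(a^{-1}ua)$. So each homomorphic section $t:\Gamma\to G$ gives a representation $\rho_t$ of $\Gamma$ on $k[U]$. Sections exist when $k$ is algebraically closed [HM], although no proof below uses this.

The main theorem is the following.

**Theorem 1.** *Let $X$ be a smooth curve of genus $g\ge2$. Then every irreducible representation of $\Gamma$ embeds $G$-equivariantly in $k[U]$. Consequently $\rho_t$ is faithful for every section $t$.*

For the companion theorems, let $S$ run over the finitely generated full Tannakian subcategories of the finite bundles. Each $S$ determines a finite quotient $\Gamma_S$ of $\Gamma$ and a pointed $\Gamma_S$-torsor $(X_S,x_S)\to(X,x)$.

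**Theorem 2.** *For any $X$, there are compatible faithfully flat homomorphisms $U\to\pi_1^{\rm uni}(X_S,x_S)$, and they induce an isomorphism*
$$U\simeq\varprojlim_S\pi_1^{\rm uni}(X_S,x_S).$$

**Theorem 3.** *The natural map $G\to\Gamma\times\pi_1^{\rm uni}(X,x)$ is an isomorphism if and only if $h^1(X_S,\mathcal O)=h^1(X,\mathcal O)$ for all $S$. In particular, it is an isomorphism for elliptic curves and, more generally, for abelian varieties.*

These statements contain Theorems 1.5, 1.3 and 1.1 of Otabe's paper [O1], respectively. The first and third are stated there for algebraically closed $k$.

### Previous proofs

*Faithfulness.* The proof in [O1] begins with Theorem 2. It then uses the Hochschild–Mostow conjugacy theorem to push $t$ down to each finite level. A nontrivial kernel would give two covers of different genus with the same unipotent fundamental group, which contradicts Nori's computation of that group.

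Otabe later determined the whole module structure [O2]. Over an algebraically closed field, this gives a second proof of Theorem 1, including the embedding statement. It needs Theorem 2, the same reduction to finite level, a Galois-equivariant identification
$$\operatorname{Lie}\pi_1^{\rm uni}(X_S,x_S)^{\rm ab}\simeq H^1(X_S,\mathcal O)^\vee,$$
and the Chevalley–Weil formula. Hai and dos Santos [HS] prove an analogue in positive characteristic, following the pattern of [O1].

*The kernel.* For Theorem 2, Otabe follows Esnault, Hai and Sun [EHS]. He constructs a limit of Tannakian categories, studies direct images from the covers, and verifies the Tannakian exactness criterion of [EHS, Theorem A.1]. Faithful flatness comes from Nori's description of the dual algebra of $\pi_1^{\rm uni}$. The reworking of this method in [HS] uses the same criterion.

*The product decomposition.* For elliptic curves, [O1] uses Atiyah's classification of vector bundles. Adroja and Amrutiya treat abelian varieties using Langer's structure theorem for the $S$-fundamental group [AA1], and they treat complex tori in [AA2]. See also [O2, Remark 3.1], which contains the easy "only if" direction of Theorem 3.

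### What is new

The contribution of this paper is the proofs.

* Theorem 1 is proved directly from the definition of $G$. The proof is independent of Theorem 2 and uses none of the tools listed above.
* Theorem 2 follows by descent from the observation that the universal $G$-torsor $P$ has $H^0(P,\mathcal O)=k$ and $H^1(P,\mathcal O)=0$. No limit category or exactness criterion is needed.
* Theorem 3 needs no classification of bundles.

No result of [O1] or [O2] is used. The appendix even reproves that semifinite bundles form a Tannakian category.

Some of the underlying ideas are familiar. The link between extensions and the abelianized unipotent radical is standard in the theory of relative and weighted completion (see [HaM]). The Riemann–Roch count in §3 is the one behind the unramified Chevalley–Weil formula. The vanishing of $H^1(P,\mathcal O)$ is analogous to the defining property of Nori's universal unipotent extensions [N2, Chapter IV].

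## 2. Standard facts

Besides basic sheaf cohomology and the theory of curves, we use the following facts. Theorem 1 needs only (A) and Tannaka duality.

**(A) Nori's theorem** ([N1, §3]; [N2, Chapter I]). In characteristic $0$, the finite bundles form a semisimple neutral Tannakian category, with the usual kernels, cokernels, tensor products and duals. Its group $\Gamma$ is profinite. Recall also Maschke's theorem: in characteristic $0$, every representation of a profinite group scheme is semisimple.

**(B) Affine group schemes** ([DM, §2]; [W, Chapters 3 and 14–16]). We use Tannaka duality and the usual theory of quotient groups. A homomorphism $H\to H'$ is faithfully flat if and only if $k[H']\to k[H]$ is injective. Every element of $k[H]$ is a matrix coefficient of a finite-dimensional representation. The regular representation $k[H]$ is the union of its finite-dimensional subrepresentations. It is an injective $H$-module, since $\operatorname{Hom}_H(E,k[H])=E^\vee$.

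**(C) Torsors** ([N1, §2]; [DM, Theorem 3.2]). Let $\pi:P\to Y$ be a torsor under an affine group scheme $H$. By faithfully flat descent, bundles on $Y$ are the same as $H$-equivariant bundles on $P$. The bundle *associated* with a representation $V$ is the descent $F(V)$ of $V\otimes\mathcal O_P$. One has
$$\pi_*\mathcal O_P=\varinjlim_V F(V),$$
where $V$ runs over the finite-dimensional subrepresentations of $k[H]$. Conversely, every exact faithful $k$-linear tensor functor $F$ from $\operatorname{Rep}H$ to bundles on $Y$ comes from a torsor in this way. For $y\in Y(k)$, a tensor isomorphism between $y^*F$ and the forgetful functor amounts to a point of $P(k)$ above $y$.

From now on, $F$ denotes the equivalence from $\operatorname{Rep}G$ to the semifinite bundles on $X$ that is inverse to $x^*$. Points of group schemes are taken with values in arbitrary $k$-algebras.

## 3. Proof of Theorem 1

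Let $V$ be an irreducible representation of $\Gamma$. Write $r:G\to\operatorname{GL}(V)$ for the resulting action of $G$, and put $\mathcal V=F(V)$. The character $\det V$ has finite order, so $\deg\mathcal V=0$. By Riemann–Roch,
$$\dim\operatorname{Ext}^1(\mathcal V,\mathcal O_X)=h^1(\mathcal V^\vee)\ge-\chi(\mathcal V^\vee)=(g-1)\dim V>0 .$$
Hence there is a nonsplit extension $0\to\mathcal O_X\to\mathcal E\to\mathcal V\to0$. The bundle $\mathcal E$ is semifinite by definition, so we obtain a nonsplit extension of $G$-modules
$$0\to k\to E\to V\to0. \tag{1}$$

Choose a vector space decomposition $E=k\oplus V$. A point $a$ of $G$ then acts on $E$ by a matrix
$$\begin{pmatrix}1&c(a)\\0&r(a)\end{pmatrix},$$
where $c(a)$ is a linear form on $V$. For $u\in U$ we have $r(u)=1$. Comparing the upper right entries in $a\cdot(a^{-1}ua)=u\cdot a$ gives
$$c(a^{-1}ua)=c(u)\,r(a).$$
This says exactly that the linear map
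$$\varphi:V\to k[U],\qquad \varphi(v)(u)=c(u)v,$$
is $G$-equivariant.

If $\varphi$ were zero, then $U$ would act trivially on $E$. The sequence (1) would then be a sequence of $\Gamma$-modules, and it would split by (A). So $\varphi\ne0$, and $\varphi$ is injective because $V$ is irreducible. This proves the first assertion.

It follows that, for any section $t$, the kernel of $\rho_t$ acts trivially on every irreducible representation of $\Gamma$. By semisimplicity it acts trivially on the regular representation, so it is the trivial group scheme. ∎

## 4. Proof of Theorem 2

Let $(P,p)\to(X,x)$ be the pointed $G$-torsor attached to $F$ by (C). Put $G_S=\ker(G\to\Gamma_S)$. Let $N_S$ be the largest unipotent quotient of $G_S$. Its representations are the *unipotent* representations of $G_S$, that is, the successive extensions of trivial ones.

**Step 1: $H^0(P,\mathcal O_P)=k$ and $H^1(P,\mathcal O_P)=0$.**

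Since $P\to X$ is affine and $X$ is noetherian, (C) gives
$$H^i(P,\mathcal O_P)=\varinjlim_{V\subset k[G]}H^i(X,F(V)).$$
For $i=0$ this is $k[G]^G=k$, because $F$ is fully faithful.

A class $\xi\in H^1(X,F(V))$ is represented by an extension
$$0\to F(V)\to\mathcal E\to\mathcal O_X\to0,$$
and $\xi$ maps to zero in $H^1(X,\mathcal E)$. As $\mathcal E$ is semifinite, the map $F(V)\to\mathcal E$ comes from an inclusion of $G$-modules $V\subset E$. Since $k[G]$ is injective, the inclusion $V\subset k[G]$ extends to a map $E\to k[G]$. Let $V'$ be its image. Then $F(V)\to F(V')$ factors through $\mathcal E$, so $\xi$ vanishes in the limit.

**Step 2: $\pi_1^{\rm uni}(X_S,x_S)=N_S$.**

By definition, $X_S$ is the torsor attached to the restriction of $F$ to $\operatorname{Rep}\Gamma_S$. Thus $X_S=P/G_S$, and $P\to X_S$ is a $G_S$-torsor sending $p$ to $x_S$. The scheme $X_S$ is finite étale over $X$, hence proper and reduced. Step 1 gives $H^0(X_S,\mathcal O)=k$, so it is geometrically connected.

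By Step 1, morphisms between trivial bundles on $P$ are constant matrices. Likewise, a $G_S$-equivariant structure on a trivial bundle $W\otimes\mathcal O_P$ is given by a matrix with entries in
$$H^0(P\times G_S,\mathcal O)=H^0(P,\mathcal O)\otimes k[G_S]=k[G_S],$$
so it is just a representation of $G_S$ on $W$. By descent, the associated-bundle functor is therefore a tensor equivalence
$$\operatorname{Rep}G_S\ \simeq\ \{\text{bundles on }X_S\text{ that become trivial on }P\}. \tag{2}$$
The point $p$ identifies $x_S^*$ with the forgetful functor. The equivalence preserves short exact sequences by descent, and it reflects them, as one sees on the fibre at $x_S$.

Since $H^1(P,\mathcal O_P)=0$, every successive extension of copies of $\mathcal O_P$ is trivial. So a unipotent bundle on $X_S$ belongs to the right side of (2), and so does each term of its filtration. Thus (2) matches unipotent representations with unipotent bundles, which proves the claim.

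These identifications are compatible as $S$ varies. Indeed, for $S\subset T$, pullback along $X_T\to X_S$ amounts to restricting an equivariant structure on $P$ from $G_S$ to $G_T$.

**Step 3: $U=\varprojlim N_S$.**

The subgroup $U$ is normal in $G_S$, so its image in $N_S$ is normal. The quotient of $N_S$ by this image is also a quotient of the profinite group $G_S/U\subset\Gamma$. Its representations are both unipotent and semisimple, so it is trivial. Hence $U\to N_S$ is faithfully flat, and the rings $k[N_S]$ form a directed family of Hopf subalgebras of $k[U]$.

Every $f\in k[U]$ is the restriction of a matrix coefficient of some finite-dimensional representation $E$ of $G$. Choose $S$ containing the graded pieces of a filtration of $F(E)$ with finite quotients. Then $G_S$ acts unipotently on $E$, so $f\in k[N_S]$. Therefore
$$k[U]=\bigcup_S k[N_S], \tag{3}$$
which is the assertion. ∎

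## 5. Proof of Theorem 3

Put $N=\pi_1^{\rm uni}(X,x)$. This is $N_S$ for $S$ the category of trivial bundles. The map $G\to\Gamma\times N$ commutes with the projections to $\Gamma$, so it is an isomorphism if and only if $U\to N$ is one. By (3), this holds if and only if every $N_S\to N$ is an isomorphism.

Fix $S$ and write $f:Y=X_S\to X$. It remains to show that $f^*$ is an equivalence on unipotent bundles if and only if $h^1(Y,\mathcal O)=h^1(X,\mathcal O)$. Necessity is clear, since $H^1(\mathcal O)=\operatorname{Ext}^1(\mathcal O,\mathcal O)$.

Conversely, assume the equality. The trace divided by $\deg f$ gives a splitting $f_*\mathcal O_Y=\mathcal O_X\oplus\mathcal Q$. Comparing dimensions, we get $H^0(X,\mathcal Q)=H^1(X,\mathcal Q)=0$. By induction on rank, the same vanishing holds for $\mathcal Q\otimes\mathcal M$ whenever $\mathcal M$ is unipotent.

Take $\mathcal M=\mathcal E^\vee\otimes\mathcal E'$ with $\mathcal E,\mathcal E'$ unipotent. The projection formula shows that
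$$f^*:\operatorname{Ext}^i_X(\mathcal E,\mathcal E')\longrightarrow\operatorname{Ext}^i_Y(f^*\mathcal E,f^*\mathcal E')$$
is bijective for $i=0,1$. The case $i=0$ is full faithfulness. For essential surjectivity, use induction on rank. A nonzero unipotent bundle on $Y$ is then an extension of $\mathcal O_Y$ by some $f^*\mathcal E'$, and this extension descends to $X$ by the case $i=1$. This proves the criterion.

If $X$ is an elliptic curve, then every $X_S$ has genus one by the Hurwitz formula, so the criterion applies. If $X$ is an abelian variety of dimension $d$, then over $\bar k$ every $X_S$ is also an abelian variety of dimension $d$, by the Serre–Lang theorem [M, §18]. Both then have $h^1(\mathcal O)=d$ [M, §13]. ∎

## Appendix. The categories are Tannakian

This is [O1, Proposition 2.14] for semifinite bundles and [N2, Chapter IV] for unipotent bundles. It is needed only to define the groups. The induction below is Ringel's "simplification" argument [R].

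Fix a class $\Sigma$ of simple finite bundles, and let $\mathcal C$ be the category of successive extensions of its members. We claim that every morphism $\phi:\mathcal E\to\mathcal E'$ in $\mathcal C$ has its kernel and cokernel in $\mathcal C$.

Suppose first that $\mathcal E\in\Sigma$ and $\phi\ne0$. Take an increasing filtration $(\mathcal E'_j)$ of $\mathcal E'$ with quotients in $\Sigma$, and let $j$ be least with $\phi(\mathcal E)\subset\mathcal E'_j$. By (A) and Schur's lemma, $\mathcal E\to\mathcal E'_j/\mathcal E'_{j-1}$ is an isomorphism. So $\phi$ is injective, and its cokernel is an extension of $\mathcal E'/\mathcal E'_j$ by $\mathcal E'_{j-1}$.

In general, use induction on the rank of $\mathcal E$. Let $\mathcal E_1\in\Sigma$ be the first step of its filtration. By the previous case, $\ker(\phi|_{\mathcal E_1})$ is $0$ or $\mathcal E_1$, and
$$\bar\phi:\mathcal E/\mathcal E_1\to\mathcal E'/\phi(\mathcal E_1)$$
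is a morphism in $\mathcal C$. We have $\operatorname{coker}\phi=\operatorname{coker}\bar\phi$, and $\ker\phi$ is an extension of $\ker\bar\phi$ by $\ker(\phi|_{\mathcal E_1})$. This proves the claim.

Taking $\Sigma$ to be all simple finite bundles, or $\{\mathcal O_X\}$, we see that the semifinite bundles and the unipotent bundles form abelian categories. Both are closed under tensor products and duals, as one sees from the induced filtrations, and $\operatorname{End}(\mathcal O_X)=k$. The functor $x^*$ is exact. It is faithful because the image of a nonzero morphism is a nonzero vector bundle on the connected scheme $X$. So both categories are neutral Tannakian.

Finally, the first case shows that simple finite bundles remain simple among semifinite bundles. Hence the finite bundles are exactly the semisimple objects, and the unipotent bundles are exactly the objects with trivial composition factors. Both classes are closed under subquotients, so $\Gamma$ and $\pi_1^{\rm uni}(X,x)$ are quotients of $G$ [DM, Proposition 2.21]. ∎
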